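# Strong Converse Inequalities for Variation-Diminishing Splines and Exponential Families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the uniform error $\|Lf-f\|$ of a positive linear operator at an arbitrary continuous function $f$, and seek matching upper and lower bounds with absolute constants. We bound the error from above by decomposing distributions into two-point ones, and from below by examining the contact set of a convex envelope.

We determine the error of Schoenberg's variation-diminishing spline operator, up to absolute constants, for every degree $k\ge2$ and every knot sequence of a $C^1$ spline space. For $n$ equal subintervals, the error is equivalent to a $K$-functional whose weight has a boundary layer of order $x^{3/2}/\sqrt{nk}$. It dominates the second modulus of smoothness at step $1/(nk)$, and this step is optimal. This proves a conjecture of Nagler and Kähler, in which the step was exponentially small in $k$. We also decide when the error is equivalent to a Ditzian–Totik modulus, a question going back to Beutel, Gonska, Kacsó, and Tachev. The equivalence holds uniformly in the degree for each fixed $n$, and it cannot hold uniformly in $n$.

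The same method determines, up to absolute constants, the worst case bias of the maximum likelihood estimator of any bounded continuous function of the mean, in every steep one-parameter exponential family and at every sample size.

## I. Introduction

Positive linear operators are used to approximate functions, to design curves, and to describe the expectations of estimators. We concentrate on two families. The first is Schoenberg's spline operator [1], [2],
$$Sf(x)=\sum_j f(\xi_j)B_j(x),\tag{1}$$
where the $B_j$ are B-splines of degree $k$ on $[0,1]$ and the $\xi_j$ are the Greville abscissae. The second is
$$Lf(x)=\mathbb E_x f(X),\tag{2}$$
where $X$ follows a natural exponential family with mean $x$. Such operators were studied by Ismail and May [3], and $Lf-f$ is the bias of the maximum likelihood estimator of $f(x)$. The Bernstein operator $\mathcal B_k$ belongs to both families.

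Upper bounds on the error follow from positivity. Lower bounds are harder, because the convex and concave parts of $f$ may cancel. Ditzian and Ivanov [4] called a matching lower bound that uses a single operator a *strong converse inequality of type A*, and conjectured one for Bernstein polynomials. Totik [5] and Knoop and Zhou [6] proved it:
$$\|\mathcal B_kf-f\|\asymp\omega_\varphi^2(f,k^{-1/2}).\tag{3}$$
Analogues are known for the Szász and Baskakov operators [7], for gamma-type operators [8], and for a class of centered operators [9]. Adell and Cárdenas-Morales [10] obtained explicit asymptotic constants in (3), and Kolomoitsev [11] recently treated discrete and mixed $L_p$ metrics. Ditzian [12, Sec. 8] asked for a simple proof of (3) that would carry over to other operators.

Much less is known for splines. Beutel, Gonska, Kacsó, and Tachev [13] gave sharp forms of the upper bounds. They conjectured that the error is equivalent to a second-order Ditzian–Totik modulus (we follow the account in [16]). Zapryanova and Tachev [14] proved an inverse theorem for uniform knots. The strong converse inequalities available so far are the following.

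- Nagler and Kähler [15] bounded the error from below by $\omega^2(f,\delta)$ for $n$ equal subintervals, with $k$ fixed and $n\to\infty$. Their step satisfies $\delta\le 1/(2n\sqrt{d_k})$, where $d_k\gtrsim2^k$ is the condition number of the B-spline basis. They conjectured that the bound persists as $k\to\infty$, with a constant independent of $n$ and $k$.
- Nagler, Cerejeiras, and Forster [16] allowed arbitrary knots. Their step is $\delta_{\min}\sqrt{(1-\gamma)/d_k}$, where $\delta_{\min}$ is the smallest knot spacing and $\gamma$ is the second eigenvalue of $S$.

Both give equivalences whose constants depend on the degree and the knots. Is there a quantity that describes the error uniformly in both?

Our main result answers this question. The quantity is a modulus of smoothness written explicitly in terms of the knots, and the constants are absolute. For uniform knots we also find the best possible steps in the classical and Ditzian–Totik moduli.

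Our second result is the corresponding theorem for all steep exponential families. Here the variance function is in general not the right weight, and we identify the term that has to be added. One lemma yields the lower bounds in both settings, and it involves no derivative estimates for the operator or its iterates. All results concern the uniform norm, and we do not optimize constants.

Section II introduces the operators and the moduli. Section III states the results, and Section IV explains the method. Sections V and VI prove the upper and lower bounds. Technical lemmas are proved in the appendices.

## II. Preliminaries

Let $I$ be an interval with interior $I^\circ$, and let $\partial$ be the set of endpoints of $I$ that belong to $I$. A *centered kernel* is a family $(P_x)_{x\in I}$ of probability measures on $I$ such that $P_x$ has mean $x$. In particular, $P_x$ is a point mass for $x\in\partial$. The kernel defines an operator $L$ by (2). We write $V(x)$ for the variance of $P_x$, and set
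$$G(x,y)=\mathbb E_x(X-y)_+-(x-y)_+=\mathbb E_x(y-X)_+-(y-x)_+,\qquad \kappa(x)=G(x,x)=\tfrac12\mathbb E_x|X-x|.$$
If $\psi$ is continuous and convex, Taylor's formula and Tonelli's theorem give
$$L\psi(x)-\psi(x)=\int_{I^\circ}G(x,y)\,\psi''(dy).\tag{4}$$

Our kernels have *monotone likelihood ratio*: $P_x$ has a density $p_x$ with respect to a fixed measure $\nu$, and
$$p_x(y)\,p_{x'}(y')\ge p_x(y')\,p_{x'}(y)\qquad(x\le x',\ y\le y').\tag{5}$$
Hence $L$ preserves nondecreasing functions and nonincreasing functions. Applying this to $(\cdot-y)_+$ and $(y-\cdot)_+$ shows that $G$ is 1-Lipschitz in $x$. It is 1-Lipschitz in $y$ by its definition. Consequently
$$|y-x|\le\kappa(x)/2\quad\Longrightarrow\quad G(x,y)\ge\kappa(x)/2\ \text{ and }\ \kappa(y)\le2\kappa(x).\tag{6}$$

**Moduli of smoothness.** For a triple $\tau=(a,x,b)$ with $a<x<b$ in $I$, put
$$\Delta_\tau f=\frac{(b-x)f(a)+(x-a)f(b)}{b-a}-f(x).$$
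For a finite convex function $\psi$ on $I$, define
$$\Omega_\psi(f)=\sup_\tau\frac{|\Delta_\tau f|}{1+\Delta_\tau\psi}.$$
For a positive continuous weight $W$ on $I^\circ$, define
$$K_W(f)=\inf_g\big\{\|f-g\|+\|Wg''\|\big\},$$
where $g$ is continuous on $I$ and $g'$ is locally absolutely continuous on $I^\circ$.

On $[0,1]$, let $\omega^2(f,h)$ be the supremum of $|f(x-s)-2f(x)+f(x+s)|$ over all admissible $x$ and $0<s\le h$. The Ditzian–Totik modulus $\omega^2_\varphi(f,h)$ is obtained by replacing $x\pm s$ with $x\pm s\varphi(x)$, where $\varphi(x)=\sqrt{x(1-x)}$. By [18, Thm. 2.1.1],
$$\omega_\varphi^2(f,h)\asymp K_{h^2\varphi^2}(f),\qquad0<h\le1.\tag{7}$$

**Splines.** Let $k\ge2$ and
$$0=t_0=\dots=t_k<t_{k+1}\le\dots\le t_N<t_{N+1}=\dots=t_{N+k+1}=1,$$
where interior knots have multiplicity at most $k-1$. Let $B_0,\dots,B_N$ be the B-splines of degree $k$ that sum to one, with $B_j$ supported on $[t_j,t_{j+k+1}]$. Set
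$$\xi_j=\frac1k\sum_{r=1}^kt_{j+r},\qquad \sigma_j^2=\frac1{k(k+1)}\sum_{r=1}^k(t_{j+r}-\xi_j)^2,\qquad\delta_j=\frac{t_{j+k+1}-t_j}{k}.$$
Then $0=\xi_0<\dots<\xi_N=1$, and $\sigma_j>0$ for $0<j<N$. We call the $\xi_j$ *nodes*. The masses $P_x\{\xi_j\}=B_j(x)$ form a centered kernel that satisfies (5), and its operator (1) preserves convexity (Lemma 7). We write $S_{n,k}$ when the interior knots are $1/n,\dots,(n-1)/n$, so that $S_{1,k}=\mathcal B_k$.

**Exponential families.** Let $\nu$ be a measure on $\mathbb R$ that is not concentrated at one point, and let $A(\theta)=\ln\int e^{\theta y}\nu(dy)$. We assume that the family is *steep*: $A'$ maps the interior of $\{A<\infty\}$ onto the interior $I^\circ$ of the convex hull of the support of $\nu$. This is automatic when $\{A<\infty\}$ is open and nonempty [22, Ch. 9]. Let $I$ consist of $I^\circ$ and those of its endpoints that are atoms of $\nu$. For $x\in I^\circ$, let $\theta(x)$ solve $A'(\theta)=x$, and put
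$$p_x(y)=e^{\theta(x)y-A(\theta(x))}.$$
This kernel satisfies (5). It is totally positive and fixes affine functions, so $L$ preserves convexity on $I^\circ$ [19, Ch. 1, §3]. By dominated convergence, $Lg$ is continuous at points of $\partial$ for every integrable $g$, so convexity is preserved on all of $I$.

The function $\psi_1(y)=\sup_\theta\{\theta y-A(\theta)\}$ is finite and continuous on $I$, and $\psi_1''=1/V$. The Kullback–Leibler divergence of $P_y$ from $P_x$ is
$$\mathrm{KL}(y\|x)=\psi_1(y)-\psi_1(x)-\psi_1'(x)(y-x).$$

*Notation:* $\|\cdot\|$ is the supremum norm, and $f$ is always bounded and continuous on $I$. The constants implied by $\lesssim$, $\gtrsim$, and $\asymp$ are absolute. We write $d(x)=\min\{x,1-x\}$, and $P\wedge Q$ for the largest measure below both $P$ and $Q$.

## III. Main results

### A. Splines with arbitrary knots

**Theorem 1.** *Let*
$$\psi_S(x)=\sum_{j=1}^{N-1}m_j(x-\xi_j)_+,\qquad m_j=\frac{\min\{\delta_j,\sigma_j\}}{\sigma_j^2}.$$
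*For every $k\ge2$, every knot sequence as above, and every $f\in C[0,1]$,*
$$\|Sf-f\|\asymp\Omega_{\psi_S}(f).$$

No bound on mesh ratios is assumed. The number $\sigma_j$ is the smoothing scale at $\xi_j$, and $\delta_j$ is comparable to $\xi_{j+1}-\xi_{j-1}$. Where the nodes are dense, $\psi_S$ has average curvature of order $\sigma_j^{-2}$. At an isolated node it has a kink of size $1/\sigma_j$.

### B. Splines with uniform knots

**Theorem 2.** *For $n\ge1$ and $k\ge2$, let*
$$W(x)=\min\left\{\frac{d(x)^{3/2}}{\sqrt{nk}}+\frac{d(x)}{nk},\ \frac{d(x)}k,\ \frac k{n^2}\right\}.$$
*Then $\|S_{n,k}f-f\|\asymp K_W(f)$ for every $f\in C[0,1]$.*

For $n=1$ we have $W=d/k$, which recovers (3). For $n,k\ge2$, the weight has a further regime: it is of order $x^{3/2}/\sqrt{nk}$ between $1/(nk)$ and $\frac12\min\{k/n,n/k\}$. Neither of the standard moduli reflects this regime. The next corollary gives the best comparisons with them.

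**Corollary 1.** *Let $h_-^2=\min\{1/(nk),\,k/n^2\}$ and $h_+^2=1/(n+k)$. For all $f\in C[0,1]$,*
$$\omega^2\Big(f,\frac1{nk}\Big)\lesssim\|S_{n,k}f-f\|,\qquad \omega_\varphi^2(f,h_-)\lesssim\|S_{n,k}f-f\|\lesssim\omega_\varphi^2(f,h_+).$$
*All three steps are optimal. More precisely, suppose that one of the three inequalities holds for all $f$ with constant $M$ and another step $h$, where $h\le1/2$ for $\omega^2$ and $h\le1$ for $\omega_\varphi^2$. Then, respectively, $h\le C_M/(nk)$, $h\le C_Mh_-$, or $h\ge h_+/C_M$, where $C_M$ depends only on $M$.*

| Bound on $\Vert S_{n,k}f-f\Vert$ | Optimal step | Functions showing optimality |
|---|---|---|
| Lower, by $\omega^2$ | $(nk)^{-1}$ | $\sqrt x$ |
| Lower, by $\omega_\varphi^2$ | $\min\{(nk)^{-1/2},\sqrt k/n\}$ | $\sqrt x$ and $x^2$ |
| Upper, by $\omega_\varphi^2$ | $(n+k)^{-1/2}$ | $-x\ln x$ |

*Table I: Optimal steps for uniform knots.*

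The step in [15] is $\lesssim2^{-k/2}/n\lesssim1/(nk)$. The first inequality of Corollary 1 therefore proves the conjecture of Nagler and Kähler, for all $n$ and $k$ at once.

For the Ditzian–Totik modulus, note that $1/(n^2k)\le h_-^2$ and $h_+^2\le1/k$. Hence, for each fixed $n$, the error is equivalent to $\omega^2_\varphi(f,k^{-1/2})$ uniformly in $k$. On the other hand, $h_+/h_-\gtrsim n^{1/4}$. So no choice of step gives an equivalence with bounded constants along a sequence with $n\to\infty$.

### C. Exponential families

Let $\psi_2$ be a continuous convex function on $I$ with
$$\psi_2''(dy)=\frac{p_y(y)\,\nu(dy)}{\kappa(y)}\quad\text{on }I^\circ.$$
Section V-C shows that it is finite on $\partial$. The numerator is the maximized likelihood measure of Shtarkov [23].

**Theorem 3.** *For every steep natural exponential family and every bounded continuous $f$,*
$$\sup_{x\in I}\big|\mathbb E_xf(X)-f(x)\big|\asymp\Omega_{\psi_1+\psi_2}(f).$$

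The mean of $n$ independent observations again follows a steep natural exponential family. Theorem 3 therefore holds with the same constants at every sample size.

**Corollary 2.** *We always have $\|Lf-f\|\lesssim K_V(f)$. If $\mathbb E_x\mathrm{KL}(X\|x)+P_x(\partial)\ge\alpha>0$ for all $x\in I^\circ$, then $K_V(f)\le C_\alpha\|Lf-f\|$, where $C_\alpha$ depends only on $\alpha$.*

For example, in the inverse Gaussian family with $V(x)=x^3/n$, the variable $2\mathrm{KL}(X\|x)$ is chi-squared with one degree of freedom [28]. The worst case bias is thus equivalent to $\inf_g\{\|f-g\|+n^{-1}\|x^3g''\|\}$.

In general $\psi_2$ cannot be omitted. Let $\nu$ have masses $\epsilon,1,\epsilon$ at $-1,0,1$, and let $f(x)=|x|$. The bias equals $2\min\{P_x\{-1\},P_x\{1\}\}\le2\epsilon$. However, the triple $(-1,0,1)$ gives $\Omega_{\psi_1}(f)\ge1/(1+\ln(2+1/\epsilon))$.

## IV. Fundamental ideas of the analysis

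We reduce each theorem to estimates for a single convex function $\psi$. The upper bound requires $L\psi-\psi\lesssim1$, and the lower bound additionally requires $L\psi-\psi\gtrsim1$.

### A. Upper bounds

It is classical that a distribution with mean $x$ is a mixture of two-point distributions with mean $x$. This gives the following bound.

**Lemma 1.** *For a centered kernel and a convex $\psi$,*
$$|Lf(x)-f(x)|\le\Omega_\psi(f)\,\big(1+L\psi(x)-\psi(x)\big).$$

Monotone likelihood ratio supplies a convex function with bounded error.

**Lemma 2.** *If (5) holds, then $G(x,y)\,p_y(y)\le\kappa(y)\,p_x(y)$ for $x,y\in I^\circ$. Consequently,*
$$\int_{I^\circ}G(x,y)\,\frac{p_y(y)}{\kappa(y)}\,\nu(dy)\le1.$$

For Bernstein polynomials, the pointwise inequality also appears in [11, Lemma 6.5].

### B. Lower bounds

If $\|Lf-f\|\le1$, adding a multiple of $\psi$ produces a function $F$ with $LF-F\ge1$. We want to show that $F$ is within a constant of its convex envelope.

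Consider a point $x$ where the gap between $F$ and the envelope is almost largest. The excess $LF(x)-F(x)$ must come from the envelope, and hence from beyond a contact point $b$. If $P_x$ reaches that far, we expect it to overlap $P_b$. The gap is large on average under $P_x$ and bounded on average under $P_b$, so an overlap bounds the largest gap.

Perturbing by a convex function is the parabola technique of Bajšanski and Bojanić [24]. Working on the contact set of the envelope is borrowed from the Alexandrov–Bakelman–Pucci method for elliptic equations [25].

Let $E$ be either $I$ itself, or a finite set that contains both endpoints of $I$ and carries every $P_x$.

**Definition 1.** Let $\eta:(0,1]\to(0,1]$. The kernel has the *overlap property* on $E$ with function $\eta$ if the following holds. Let $x\ne b$ belong to $E\cap I^\circ$. Let $u\ge0$ be convex and vanish at $b$ and at all points of $I$ on the same side of $b$ as $x$. If $\rho Lu(b)\le Lu(x)$ with $\rho\in(0,1]$ and $0<Lu(b)<\infty$, then $(P_x\wedge P_b)(I)\ge\eta(\rho)$.

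**Lemma 3.** *Let $L$ come from a centered kernel that preserves monotonicity and convexity and has the overlap property on $E$ with function $\eta$. Let $\psi$ be finite and convex on $I$, possibly with jumps at $\partial$, and suppose that*
$$L\psi-\psi\le\beta\ \text{ on }I,\qquad L\psi-\psi\ge\alpha>0\ \text{ on }E\cap I^\circ.$$
*Then $\Omega_\psi(f)\le C\|Lf-f\|$, where $C$ depends only on $\alpha$, $\beta$, and $\eta$.*

### C. Passing to $K$-functionals

The next lemma uses two successive envelopes, in the spirit of Lasry and Lions [26].

**Lemma 4.** *If $\psi$ is finite and continuous on $I$ and $\psi''=1/W$, then $\frac12\Omega_\psi(f)\le K_W(f)\le2\Omega_\psi(f)$.*

## V. Proofs of the upper bounds

### A. Splines with arbitrary knots

Write $\kappa_j=\kappa(\xi_j)$. The next lemma follows from the log-concavity of B-splines.

**Lemma 5.** *For $0<j<N$:*

1. $\sigma_j/4\le\kappa_j\le\sigma_j/2$;
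2. $P_{\xi_j}(X\le\xi_j)\ge1/e$ *and* $P_{\xi_j}(X\ge\xi_j)\ge1/e$;
3. $B_j(\xi_j)\gtrsim\min\{\delta_j,\sigma_j\}/\sigma_j$.

Parts 1 and 3 give $m_j\lesssim B_j(\xi_j)/\kappa_j$. Apply (4) and Lemma 2, with $\nu$ the counting measure on the nodes, to get
$$S\psi_S(x)-\psi_S(x)=\sum_jm_jG(x,\xi_j)\lesssim1.\tag{8}$$
Lemma 1 now gives the upper bound in Theorem 1.

### B. Splines with uniform knots

**Lemma 6.** *For uniform knots and $0<j<N$,*
$$W(\xi_j)\lesssim\sigma_j^2\le\min\left\{\frac{\sqrt2\,d(\xi_j)^{3/2}}{\sqrt{nk}},\ \frac{d(\xi_j)}k,\ \frac k{n^2}\right\}.$$

By Lemma 7, $V(x)\le3\sum_jB_j(x)\sigma_j^2$. Hence $V(x)\le3k/n^2$, $V(x)\le3x/k$, and
$$V(x)\le\frac{3\sqrt2\,\mathbb E_xX^{3/2}}{\sqrt{nk}}\le\frac{3\sqrt2\,\big(x^{3/2}+\sqrt{xV(x)}\big)}{\sqrt{nk}}\le\frac{3\sqrt2\,x^{3/2}}{\sqrt{nk}}+\frac{V(x)}2+\frac{9x}{nk}.$$
The middle step uses $\mathbb E X^{3/2}\le(\mathbb EX\cdot\mathbb EX^2)^{1/2}$. The same bounds hold with $1-x$ in place of $x$, so
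$$V\le18W.\tag{9}$$

Let $\psi_W$ be continuous on $[0,1]$ with $\psi_W''=1/W$. It is finite because $W\gtrsim d/(nk)$ near the endpoints. As a function of $d$, the weight $W$ is nondecreasing and $W/d^{3/2}$ is nonincreasing. Therefore
$$\frac{W(x)}{W(y)}\le\max\left\{1,\Big(\frac{d(x)}{d(y)}\Big)^{3/2}\right\}\le1+\Big(\frac xy\Big)^{3/2}+\Big(\frac{1-x}{1-y}\Big)^{3/2}.\tag{10}$$
Applying (4) to $y^2/2$ and to $-4\sqrt y$ gives
$$\int G(x,y)\,dy=\frac{V(x)}2,\qquad\int\frac{G(x,y)}{y^{3/2}}\,dy=\frac2{\sqrt x}\,\mathbb E_x(\sqrt X-\sqrt x)^2\le\frac{2V(x)}{x^{3/2}}.\tag{11}$$
The last term of (10) is treated symmetrically. Combining (9)–(11),
$$S_{n,k}\psi_W-\psi_W\le\frac92\cdot\frac VW\le81.\tag{12}$$
Lemmas 1 and 4 give the upper bound in Theorem 2.

### C. Exponential families

The Chernoff bound on each side of $x$ gives $P_x(\mathrm{KL}(X\|x)\ge s)\le2e^{-s}$. Hence
$$L\psi_1(x)-\psi_1(x)=\mathbb E_x\mathrm{KL}(X\|x)\le2.\tag{13}$$

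The measure $\psi_2''$ is locally finite on $I^\circ$, since $p_y(y)$ and $\kappa(y)$ are continuous and positive there. Define $\psi_2$ on $\partial$ by its limits in $(-\infty,\infty]$. Formula (4) remains valid, and Lemma 2 gives
$$\Phi:=L\psi_2-\psi_2\in[0,1]\quad\text{on }I^\circ.\tag{14}$$
Points of $\partial$ are atoms of $P_x$, so these limits are finite, and $\Phi=0$ on $\partial$. Lemma 1 gives the upper bound in Theorem 3. Together with (13) and Lemma 4, it also gives the first assertion of Corollary 2.

## VI. Proofs of the lower bounds

### A. Proof of Lemma 3

By homogeneity, assume $\|Lf-f\|\le1$. Put $F=f+(2/\alpha)\psi$ and $M=1+2\beta/\alpha$. Then
$$-1\le LF-F\le M\ \text{ on }I,\qquad LF-F\ge1\ \text{ on }E\cap I^\circ.\tag{15}$$
Let $g$ be the largest convex function on $I$ with $g\le F$ on $E$, and let $D=F-g$ on $E$. Since $(2/\alpha)\psi-\|f\|$ is a convex minorant, $0\le D\le2\|f\|$. Also $D=0$ on $\partial$, because raising a convex function at an endpoint keeps it convex. Let $\Lambda=\sup_ED$. We first show that
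$$\Lambda\le\Lambda_0:=\frac{3M+2}{\eta\big(1/(4M+4)\big)}.\tag{16}$$

Suppose $\Lambda>0$. Fix $0<\epsilon<\min\{\Lambda,1/2\}$, and choose $x\in E$ with $D(x)\ge\Lambda-\epsilon$. Then $x\in I^\circ$. Let $\ell$ be a supporting line of $g$ at $x$. Write $u=g-\ell=u_-+u_+$, where $u_-$ vanishes to the right of $x$ and $u_+$ vanishes to the left of $x$. Both are nonnegative, convex, and monotone.

*Step 1: the excess at $x$.* On $E$ we have $F=\ell+u+D$. Since $L\ell=\ell$ and $u(x)=0$, (15) gives
$$Lu_-(x)+Lu_+(x)\ge1-\epsilon+\big(\Lambda-LD(x)\big).\tag{17}$$

*Step 2: contact points.* We claim that if $u_+\not\equiv0$, there is $b\in E\cap I^\circ$ with $b>x$, $u(b)=0$, and $D(b)\le\epsilon$. Let $b^*=\sup\{y:u(y)=0\}$, which belongs to $I$.

If $E$ is finite, then $g$ is piecewise linear, and its breakpoints are points of $E$ at which $D=0$. Thus $x$ is not a breakpoint, and $b=b^*$ works.

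If $E=I$, then $g$ is affine near every interior point where $D>0$. Otherwise, replacing $g$ by a short chord would give a larger convex minorant. Hence $b^*>x$. If $b^*\in I^\circ$, then $g$ is not affine near $b^*$, so $D(b^*)=0$ and $b=b^*$ works.

The remaining case is $b^*\in\partial$, with $u=0$ on $[x,b^*)$ and $u(b^*)>0$. Suppose that $D>\epsilon$ throughout $(x,b^*)$. Adding $\min\{\epsilon,u(b^*)\}(y-x)_+/(b^*-x)$ to $g(y)$ for $y<b^*$ would then give a larger convex minorant. So some $b\in(x,b^*)$ works, and the claim is proved.

At such a point $b$, (15) gives
$$Lu_+(b)+LD(b)\le M+\epsilon.\tag{18}$$
Since $L$ preserves monotonicity, $Lu_+(x)\le Lu_+(b)\le M+\epsilon$. The same argument applies to $u_-$. Substituting both bounds in (17) yields
$$\Lambda-LD(x)\le2M+1.\tag{19}$$

*Step 3: overlap.* By (17), one of $Lu_\pm(x)$ is at least $1/4$. By symmetry, suppose it is $Lu_+(x)$, and take $b$ from Step 2. Then (18) gives $Lu_+(x)\ge Lu_+(b)/(4M+4)$. Hence $\mu=P_x\wedge P_b$ has mass at least $\eta(1/(4M+4))$. Both $D$ and $\Lambda-D$ are nonnegative, so (18) and (19) give
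$$\Lambda\,\mu(I)=\int(\Lambda-D)\,d\mu+\int D\,d\mu\le\big(\Lambda-LD(x)\big)+LD(b)\le3M+2.$$
This proves (16).

*Step 4: from $E$ to $I$.* Every $P_y$ is carried by $E$, so $0\le LF-Lg\le\Lambda_0$ on $I$. By (15), $-M\le F-Lg\le\Lambda_0+1$ on $I$. Since $Lg$ is convex, $\Delta_\tau F\ge-(\Lambda_0+M+1)$ for every triple $\tau$. Applying this to $f$ and to $-f$ gives
$$|\Delta_\tau f|\le\Lambda_0+M+1+(2/\alpha)\Delta_\tau\psi.\qquad\blacksquare$$

### B. Lower bound for splines with arbitrary knots

Let $E$ be the set of nodes. We first verify the overlap property with $\eta(\rho)=\rho/e$. By symmetry, let $x<b$.

If $Su(x)\ge\rho Su(b)>0$, then some index $i$ with $\xi_i>b$ satisfies $B_i(x)>0$ and $B_i(x)\ge\rho B_i(b)$. For $l<i$, (5) gives
$$B_i(x)B_l(b)\le B_l(x)B_i(b)\le B_l(x)B_i(x)/\rho.$$
Thus $B_l(x)\ge\rho B_l(b)$ whenever $\xi_l\le b$. By Lemma 5, $P_x\wedge P_b$ has mass at least $\rho P_b(X\le b)\ge\rho/e$.

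Next fix an interior node $\xi_i$, and let $J=\{j:|\xi_j-\xi_i|\le\kappa_i/2\}$. Since $\kappa_i\le d(\xi_i)$, these are interior nodes. For $j\in J$, (6) and Lemma 5 give $G(\xi_i,\xi_j)\ge\kappa_i/2$ and $\sigma_j\le8\kappa_i$. The function $\sigma\mapsto\min\{\delta_j,\sigma\}/\sigma^2$ is decreasing, so
$$m_j\ge\frac{\min\{\delta_j,8\kappa_i\}}{64\kappa_i^2}.$$
The intervals $[\xi_{j-1},\xi_{j+1}]$, $j\in J$, have lengths at most $2\delta_j$, and they cover an interval of length $\kappa_i$. Hence $\sum_{j\in J}\min\{\delta_j,8\kappa_i\}\ge\kappa_i/2$, and
$$S\psi_S(\xi_i)-\psi_S(\xi_i)\ge\sum_{j\in J}m_jG(\xi_i,\xi_j)\ge\frac1{256}.$$
Together with (8), this verifies the hypotheses of Lemma 3 with absolute constants. Theorem 1 is proved.

### C. Lower bound for splines with uniform knots

Let $\xi_i$ be an interior node. If $|y-\xi_i|\le\kappa_i/2$, then $d(y)\le\frac32d(\xi_i)$, so $W(y)\le2W(\xi_i)$ by (10). By (4), (6), and Lemmas 5 and 6,
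$$S_{n,k}\psi_W(\xi_i)-\psi_W(\xi_i)\ge\frac{\kappa_i^2}{4W(\xi_i)}\gtrsim1.$$
Together with (12) and Lemmas 3 and 4, this proves Theorem 2.

### D. Proof of Corollary 1

We have $W/d\ge h_-^2$. We also have $W/d\le4h_+^2$. For $k\ge n$ this follows from the second entry of the minimum defining $W$. For $k<n$, use the first entry when $d\le k/n$ and the third otherwise. Since $\varphi^2\le d\le2\varphi^2$, Theorem 2 and (7) give both bounds involving $\omega_\varphi^2$.

Now let $\tau=(x-s,x,x+s)$ with $s\le1/(nk)$. We have $1/W\le nk/d+n^2/k$ and $(s-|y-x|)_+\le d(y)$. Hence
$$\Delta_\tau\psi_W=\frac12\int\frac{(s-|y-x|)_+}{W(y)}\,dy\le nks+\frac{n^2s^2}{2k}\le2.$$
Thus $\omega^2(f,1/(nk))\le6\,\Omega_{\psi_W}(f)\lesssim\|S_{n,k}f-f\|$.

For optimality, we use the following values, computed by Jiao, Venkat, Han, and Weissman [17, Lemma 8]:
$$\omega^2(\sqrt x,h)=(2-\sqrt2)\sqrt h,\qquad\omega_\varphi^2(\sqrt x,h)=\frac{(2-\sqrt2)h}{\sqrt{1+h^2}},\qquad\omega^2_\varphi(-x\ln x,h)=\frac{h^2\ln4}{1+h^2}.$$

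For $f=\sqrt x$, concavity and (11) show that the error at $x$ is at most $\min\{\sqrt x,\,V(x)/(2x^{3/2})\}$. By (9), this is $\lesssim(nk)^{-1/2}$. For $f=x^2$, the error is $\|V\|\lesssim k/n^2$, while $\omega_\varphi^2(f,h)=h^2/2$. These two functions show that $1/(nk)$ and $h_-$ are optimal.

For $f=-x\ln x$, take $\tau=(x_0-s,x_0,x_0+s)$ with $x_0=\frac12\min\{k/n,1\}$ and $s=x_0/(2\sqrt k)$. On $[x_0-s,x_0+s]$ we have $W\asymp s^2\asymp x_0/(n+k)$. Hence $\Delta_\tau\psi_W\lesssim1$, while $|\Delta_\tau f|\gtrsim s^2/x_0\asymp h_+^2$. By Theorem 2 and Lemma 4, the error is $\gtrsim h_+^2$. So $h_+$ is optimal. $\blacksquare$

### E. Lower bound for exponential families

Let $E=I$. We first verify the overlap property. After a translation and a reflection, we may assume $x<b=0$. Then $dP_x/dP_0=e^{-\lambda y}/Q$, where $\lambda>0$ and $Q=\mathbb E_0e^{-\lambda X}\ge1$. Write $\kappa=\kappa(0)=\mathbb E_0X_+$.

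On $y>0$, the function $u(y)/y$ is nondecreasing and $e^{-\lambda y}$ is decreasing. Chebyshev's association inequality for the probability measure $y_+P_0(dy)/\kappa$ therefore gives
$$\rho\le\frac{Lu(x)}{Lu(0)}\le\frac{\mathbb E_0[X_+e^{-\lambda X}]}{\kappa Q}\le\frac1Q\min\Big\{1,\frac1{e\lambda\kappa}\Big\}.$$
Hence $Q\le1/\rho$ and $\lambda\kappa\le1/(e\rho)$. By Jensen's inequality,
$$(P_x\wedge P_0)(I)\ge Q^{-1}\mathbb E_0e^{-\lambda X_+}\ge\rho\,e^{-1/(e\rho)}=:\eta(\rho).$$
This function $\eta$ does not depend on the family.

We apply Lemma 3 to the convex function $\psi=\psi_1+L\psi_2+\mathbf 1_\partial$. For $x\in I^\circ$, (13) and (14) give
$$L\psi(x)-\psi(x)=\mathbb E_x\mathrm{KL}(X\|x)+P_x(\partial)+L\Phi(x)\le4.\tag{20}$$
We claim that the middle expression is at least $1/5000$. We may assume that its first two terms sum to at most $1/500$.

Let $H=\{y\in I^\circ:\mathrm{KL}(y\|x)\le1/50\}$. Markov's inequality gives $P_x(H)\ge9/10$. By Pinsker's inequality, $P_y$ is within $1/10$ of $P_x$ in total variation for every $y\in H$.

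Take a shortest closed interval of $P_x$-probability at least $1/2$, and let $w\ge0$ be its length. For every $y$ we have $P_x(|X-y|<w/2)\le1/2$. So for $y\in H$ we have $P_y(|X-y|\ge w/2)\ge2/5$, and therefore $\kappa(y)\ge w/10$.

Cover the interval by twenty pieces of length $w/20$. The intersection $J$ of one of these pieces with $H$ satisfies $P_x(J)\ge1/50$. For $y,z\in J$, the Lipschitz property of $G$ gives
$$G(z,y)\ge\kappa(y)-w/20\ge\kappa(y)/2.$$
Moreover $p_y(y)\ge p_x(y)$, since $\theta(y)$ maximizes the likelihood of $y$. By (4), for $z\in J$,
$$\Phi(z)\ge\frac12\int_Jp_y(y)\,\nu(dy)\ge\frac12P_x(J)\ge\frac1{100}.$$
Thus $L\Phi(x)\ge1/5000$, as claimed.

Lemma 3 gives $\Omega_\psi(f)\lesssim\|Lf-f\|$. The difference $\psi-(\psi_1+\psi_2)=\Phi+\mathbf 1_\partial$ takes values in $[0,1]$, so the two moduli agree within a factor of 2. This proves Theorem 3.

For Corollary 2, apply Lemma 3 to $\psi_1+\mathbf 1_\partial$ with $\beta=3$. Remove $\mathbf 1_\partial$ in the same way, and use Lemma 4. $\blacksquare$

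## Appendix A: Auxiliary lemmas

The *Dirichlet average* of $z_1,\dots,z_r$ is $\sum_iz_iE_i/\sum_iE_i$, where the $E_i$ are independent standard exponential variables. If the $z_i$ are not all equal, its density is the B-spline with these knots, normalized to have integral one [21]. This density is log-concave, being a marginal of the uniform distribution on a simplex.

Let $Y_j$ be the Dirichlet average of $t_{j+1},\dots,t_{j+k}$. It has mean $\xi_j$ and variance $\sigma_j^2$. Let $Z_j$ be the Dirichlet average of $t_{j+1},\dots,t_{j+k+1}$. Its mean lies in $[\xi_j,\xi_{j+1}]$.

**Lemma 7.** *The spline kernel is centered, satisfies (5), and has*
$$V(x)=\frac{k+1}{k-1}\sum_jB_j(x)\sigma_j^2.$$
*Moreover,*
$$P_x(X>\xi_j)=\mathbb P(Z_j\le x)\quad(0\le j<N),\qquad\mathbb E_x(X-\xi_j)_+=\mathbb E(x-Y_j)_+\quad(0<j<N).\tag{21}$$
*In particular, $S$ preserves convexity.*

These are standard facts. The mean and variance come from Marsden's identity [2], and (5) is the total positivity of B-splines [19, Ch. 10]. The formulas (21) are integrated forms of the B-spline derivative formula [20]. That formula says that $(Sf)'$ is the sum of the densities of the $Z_j$ with coefficients $f(\xi_{j+1})-f(\xi_j)$. Likewise, $(Sf)''$ is the sum of the densities of the $Y_j$, with coefficients equal to the slope jumps of the piecewise linear interpolant of $f$ at the nodes.

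**Lemma 8.** *Let $Y$ have a log-concave density, mean zero, and variance $\sigma^2$. Put $\kappa=\mathbb EY_+$. Then:*

1. $\mathbb P(Y\ge0)\ge1/e$ *and* $\mathbb P(Y\le0)\ge1/e$;
2. $\sigma/4\le\kappa\le\sigma/2$;
3. *every interval of length $s$ whose closure contains $0$ has probability* $\gtrsim\min\{1,s/\sigma\}$.

## Appendix B: Proofs of main lemmas

### A. Proof of Lemma 1

We may assume $\kappa(x)>0$. Expanding the integrand shows that, for every integrable $g$,
$$Lg(x)-g(x)=\frac1{\kappa(x)}\iint_{a<x<b}(b-a)\,\Delta_{(a,x,b)}g\;P_x(da)\,P_x(db).$$
The measure $(b-a)P_x(da)P_x(db)/\kappa(x)$ on $\{a<x<b\}$ has mass $P_x(X\ne x)\le1$. Integrate the inequality $|\Delta_\tau f|\le\Omega_\psi(f)(1+\Delta_\tau\psi)$ against it. $\blacksquare$

### B. Proof of Lemma 2

If $x\le y<z$, then (5) gives $p_x(z)p_y(y)\le p_x(y)p_y(z)$. Multiply by $z-y$ and integrate over $z>y$ to obtain $G(x,y)p_y(y)\le p_x(y)\kappa(y)$. The case $x\ge y$ is symmetric. Dividing by $\kappa(y)$ and integrating in $y$ gives the second assertion. $\blacksquare$

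### C. Proof of Lemma 4

The first inequality follows from $|\Delta_\tau f|\le2\|f-g\|+\|Wg''\|\Delta_\tau\psi$.

For the second, assume $\Omega_\psi(f)\le1$. Then $\Delta_\tau(f+\psi)\ge-1$ and $\Delta_\tau(f-\psi)\le1$ for all $\tau$. On an interval, the convex envelope is the infimum of chord values. Hence the convex envelope $g_1$ of $f+\psi$ satisfies $f+\psi-1\le g_1\le f+\psi$. Similarly, the concave envelope of $f-\psi$ is at most $f-\psi+1$.

Let $g_2$ be the concave envelope of $g_1-2\psi$, and put $g=g_2+\psi$. These envelopes of continuous functions are continuous. The preceding bounds give $|g_2-(f-\psi)|\le1$, that is, $\|f-g\|\le1$. Also $\psi-g=-g_2$ is convex.

It remains to show that $\psi+g=g_2+2\psi$ is convex. This function is at least $g_1$. Near an interior point of strict inequality, $g_2$ is affine, so the function is locally convex. At an interior point of equality, a supporting line of $g_1$ supports it. A continuous function with a local supporting line at every interior point is convex. Thus $|g''|\le1/W$, and $K_W(f)\le2$. $\blacksquare$

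### D. Proof of Lemma 5

By (21), $\kappa_j=\mathbb E(\xi_j-Y_j)_+$, so part 1 follows from Lemma 8.

Again by (21), $P_{\xi_j}(X\le\xi_j)=\mathbb P(Z_j>\xi_j)$ and $P_{\xi_j}(X\ge\xi_j)=\mathbb P(Z_{j-1}\le\xi_j)$. Since $\mathbb EZ_{j-1}\le\xi_j\le\mathbb EZ_j$, part 2 also follows from Lemma 8.

For part 3, build $Y_j$ from $E_1,\dots,E_k$, and let $U=E_0/(E_1+\dots+E_k)$. Then $U$ is independent of $Y_j$, and $\mathbb P(U>1/k)=(1+1/k)^{-k}\ge1/e$. We may realize
$$Z_{j-1}=\frac{Y_j+Ut_j}{1+U}\le\frac{Y_j+Ut_{j+k+1}}{1+U}=Z_j.$$
Therefore
$$B_j(\xi_j)=\mathbb P(Z_{j-1}\le\xi_j<Z_j)\ge\frac1e\,\mathbb P\Big(-\frac{t_{j+k+1}-\xi_j}k<Y_j-\xi_j\le\frac{\xi_j-t_j}k\Big).$$
The last interval has length $\delta_j$, and its closure contains $0$. Apply part 3 of Lemma 8. $\blacksquare$

### E. Proof of Lemma 6

Let $T$ be uniform on the multiset $\{t_{j+1},\dots,t_{j+k}\}$, and write $\xi=\xi_j=\mathbb ET$. Then $\sigma_j^2=\mathsf{Var}(T)/(k+1)$. The values of $T$ form a progression with step $1/n$ and range $R=r/n$, where $1\le r<k$. Only the values $0$ and $1$ can be repeated.

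With $T_0=\min T$, we have
$$\mathsf{Var}(T)\le R^2\le\frac{k^2}{n^2},\qquad\mathsf{Var}(T)\le R(\xi-T_0)\le R\xi,\qquad\xi\ge\frac{r(r+1)}{2nk}\ge\frac{nR^2}{2k}.$$
Thus $R\le\min\{1,\sqrt{2k\xi/n}\}$. These estimates and their reflections give the upper bound.

For the lower bound, first suppose that no value is repeated. Then $\sigma_j^2=(k-1)/(12n^2)\gtrsim k/n^2$.

Otherwise, by symmetry, suppose that $0$ is repeated and occurs at least as often as $1$. Then $T_0=0$ and $\xi\le R/2$, so $d(\xi)=\xi$. Since $\sum_{i\le r}i^2\ge\frac{2r}3\sum_{i\le r}i$, we have $\mathbb ET^2\ge\frac23R\xi$. Consequently $\mathsf{Var}(T)\ge R\xi/6$.

If $R=1$, this gives $\sigma_j^2\gtrsim\xi/k$. If $R<1$, then $\xi=r(r+1)/(2nk)\le nR^2/k$. So $R\ge\max\{\sqrt{k\xi/n},1/n\}$, and
$$\sigma_j^2\gtrsim\frac{\xi^{3/2}}{\sqrt{nk}}+\frac\xi{nk}.$$
In every case $\sigma_j^2\gtrsim W(\xi)$. $\blacksquare$

## Appendix C: Proof of Lemma 8

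Part 1 is Grünbaum's inequality; see [27, Lemma 5.4]. Let $p$ be the density, $F$ the distribution function, and $\bar F=1-F$. Both $F$ and $\bar F$ are log-concave.

For part 2, $\kappa=\mathbb E|Y|/2\le\sigma/2$. For $s,t\ge0$, log-concavity gives $\bar F(s+t)\bar F(0)\le\bar F(s)\bar F(t)$. Integrating over $s$ and $t$ yields $\mathbb EY_+^2\le2e\kappa^2$. The negative part satisfies the same bound, so $\sigma^2\le4e\kappa^2\le16\kappa^2$.

For part 3, by symmetry it suffices to bound $\mathbb P(0<Y<t)$ with $t=s/2$. If $\bar F(t)<1/(2e)$, this probability exceeds $1/(2e)$. Otherwise put $M=\sup_{z\ge t}p(z)$. Since $\bar F$ is $M$-Lipschitz on $[t,\infty)$,
$$\kappa\ge\int_t^\infty\bar F\ge\frac{\bar F(t)^2}{2M},\qquad\text{so}\qquad M\ge\frac1{8e^2\kappa}.$$
The ratio $p/F$ is nonincreasing. Hence $p(y)\ge F(y)M\ge M/e$ for $0<y<t$, and $\mathbb P(0<Y<t)\ge t/(8e^3\kappa)\gtrsim s/\sigma$. $\blacksquare$

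## References

[1] M. J. Marsden and I. J. Schoenberg, "On variation diminishing spline approximation methods," *Mathematica (Cluj)*, vol. 8, pp. 61–82, 1966.

[2] M. J. Marsden, "An identity for spline functions with applications to variation-diminishing spline approximation," *J. Approx. Theory*, vol. 3, pp. 7–49, 1970.

[3] M. E. H. Ismail and C. P. May, "On a family of approximation operators," *J. Math. Anal. Appl.*, vol. 63, pp. 446–462, 1978.

[4] Z. Ditzian and K. G. Ivanov, "Strong converse inequalities," *J. Anal. Math.*, vol. 61, pp. 61–111, 1993.

[5] V. Totik, "Approximation by Bernstein polynomials," *Amer. J. Math.*, vol. 116, pp. 995–1018, 1994.

[6] H.-B. Knoop and X.-L. Zhou, "The lower estimate for linear positive operators (II)," *Results Math.*, vol. 25, pp. 315–330, 1994.

[7] V. Totik, "Strong converse inequalities," *J. Approx. Theory*, vol. 76, pp. 369–375, 1994.

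[8] J. A. Adell and C. Sangüesa, "A strong converse inequality for gamma-type operators," *Constr. Approx.*, vol. 15, pp. 537–551, 1999.

[9] C. Sangüesa, "Lower estimates for centered Bernstein-type operators," *Constr. Approx.*, vol. 18, pp. 145–159, 2002.

[10] J. A. Adell and D. Cárdenas-Morales, "Strong converse inequalities for Bernstein polynomials with explicit asymptotic constants," arXiv:2409.03382, 2024.

[11] Yu. Kolomoitsev, "Approximation by Bernstein operators in discrete and integral $L_p$ metrics," arXiv:2612.20288, 2026.

[12] Z. Ditzian, "Polynomial approximation and $\omega^r_\varphi(f,t)$ twenty years later," *Surv. Approx. Theory*, vol. 3, pp. 106–151, 2007.

[13] L. Beutel, H. Gonska, D. Kacsó, and G. Tachev, "On variation-diminishing Schoenberg operators: new quantitative statements," *Monogr. Acad. Ciencias Zaragoza*, vol. 20, pp. 9–58, 2002.

[14] T. Zapryanova and G. Tachev, "Generalized inverse theorem for Schoenberg operator," *J. Modern Math. Frontier*, vol. 1, 2012.

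[15] J. Nagler and U. Kähler, "A lower bound for the uniform Schoenberg operator," arXiv:1312.5546, 2013.

[16] J. Nagler, P. Cerejeiras, and B. Forster, "Lower bounds for the approximation with variation-diminishing splines," *J. Complexity*, vol. 32, pp. 81–91, 2016; arXiv:1402.2403.

[17] J. Jiao, K. Venkat, Y. Han, and T. Weissman, "Maximum likelihood estimation of functionals of discrete distributions," *IEEE Trans. Inf. Theory*, vol. 63, pp. 6774–6798, 2017.

[18] Z. Ditzian and V. Totik, *Moduli of Smoothness*. Springer, 1987.

[19] S. Karlin, *Total Positivity*, vol. I. Stanford Univ. Press, 1968.

[20] C. de Boor, *A Practical Guide to Splines*, rev. ed. Springer, 2001.

[21] H. B. Curry and I. J. Schoenberg, "On Pólya frequency functions IV," *J. Anal. Math.*, vol. 17, pp. 71–107, 1966.

[22] O. Barndorff-Nielsen, *Information and Exponential Families in Statistical Theory*. Wiley, 1978.

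[23] Yu. M. Shtarkov, "Universal sequential coding of single messages," *Probl. Inf. Transm.*, vol. 23, no. 3, 1987.

[24] B. Bajšanski and R. Bojanić, "A note on approximation by Bernstein polynomials," *Bull. Amer. Math. Soc.*, vol. 70, pp. 675–677, 1964.

[25] L. A. Caffarelli and X. Cabré, *Fully Nonlinear Elliptic Equations*. Amer. Math. Soc., 1995.

[26] J.-M. Lasry and P.-L. Lions, "A remark on regularization in Hilbert spaces," *Israel J. Math.*, vol. 55, pp. 257–266, 1986.

[27] L. Lovász and S. Vempala, "The geometry of logconcave functions and sampling algorithms," *Random Structures Algorithms*, vol. 30, pp. 307–358, 2007.

[28] J. Shuster, "On the inverse Gaussian distribution function," *J. Amer. Statist. Assoc.*, vol. 63, pp. 1514–1516, 1968.
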